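\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\NN{\mathcal{N}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\hW{\widehat W}
\def\eop{\hfill$\diamondsuit$}
\def\step{\smallskip\noindent$\rhd$\ }

\title{Weak error expansions for the functional quantization of Brownian motion and diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the conjecture underlying the log-Romberg extrapolation of Pag\`es and Printems, according to which the cubature error of optimal $N$-quantizers of the Brownian motion behaves like $c/\log N$ on smooth functionals. It holds if and only if the mean Hessian of the functional has a L\'evy trace, and it fails for some functionals with bounded differentials of all orders. Under a quantitative form of this condition, the remainder has the conjectured order $(\log N)^{-3/2}$, up to an iterated logarithm. The reason is that the quantization error is close to a Gaussian process independent of the quantizer. For optimal product quantizers we also obtain a first order expansion, with explicit constant, for multi-dimensional $SDE$'s with non-commuting vector fields. The same proof gives a Talay--Tubaro expansion for the Karhunen--Lo\`eve approximation of such equations.
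\end{abstract}

\section{Introduction}

A functional $N$-quantization of a Brownian motion $W$ is a process $\hW^N$, function of $W$, which has at most $N$ possible paths. It replaces a Wiener integral $\E F(W)$ by the finite sum $\E F(\hW^N)$, whose nodes and weights can be computed once for all functionals. The method converges slowly. The least quadratic error on $[0,1]$ is equivalent to $\frac{\sqrt2}{\pi}(\log N)^{-1/2}$ (see~\cite{LP1,LP2}), and the cubature error is $O(1/\log N)$ when $F$ has a Lipschitz differential on $L^2$.

Its practical efficiency comes from an extrapolation in the variable $1/\log N$, proposed by Pag\`es and Printems in~\cite{PP}. This procedure presupposes an expansion
\begin{equation}\label{conj}
\E F(W)-\E F(\hW^N)=\frac{c_F}{\log N}+o\big((\log N)^{-\frac32+\varepsilon}\big),\qquad \varepsilon>0 .
\end{equation}
The question is formulated in~\cite[\S 9.1]{PA} for three times differentiable functionals on $L^2$ with bounded differentials, through the asymptotics of $\E\, D^2F(\hW^N)(W-\hW^N)^{\otimes2}$. That survey reports the case of quadratic functionals for product quantizers and leaves the case of optimal quantizers as a conjecture. Weak error expansions are available on the real line (see~\cite{LMP}), where optimal quantizers are well understood. Those of the Brownian motion have no explicit description.

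A second difficulty arises with multi-dimensional diffusions. They are quantized by solving the $ODE$'s driven by the paths of $\hW^N$, and this scheme converges (see~\cite{PS}). But when the vector fields do not commute, the solution is not even a continuous functional of the driving path for the sup norm. To our knowledge, neither an expansion nor the bound $O(1/\log N)$ was known in that case.

\medskip
Our results are as follows. Let $(e_k)$ be the Karhunen--Lo\`eve basis and set
\begin{equation}\label{levy}
a_k(F)=\E\,D^2F(W)(e_k,e_k),\qquad \ell(F)=\lim_{n}\frac1n\sum_{k=1}^n a_k(F),
\end{equation}
when this limit (the L\'evy trace of the mean Hessian) exists.

\smallskip
-- For optimal quantizers, $\log N$ times the cubature error converges if and only if $\ell(F)$ exists, and then $c_F=\ell(F)/\pi^2$. If the means in~(\ref{levy}) converge at rate $n^{-1/2}$, then~(\ref{conj}) holds. This covers smooth functions of time integrals of the path.

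\smallskip
-- For optimal product quantizers the same expansion holds with another constant.

\smallskip
-- For optimal product quantizers and every Stratonovich $SDE$ with smooth bounded coefficients, the weak error is $c/\log N+o(1/\log N)$, with $c$ explicit in terms of Lie brackets.

\smallskip
For $SDE$'s we obtain the first order term only, and we do not treat the (non-product) optimal quantizers.

\medskip
Several ideas of the proofs come from earlier work. It is known in information theory that the backward channel of a good source code is close in relative entropy to Shannon's test channel (see~\cite{SC}), and Talagrand's inequality has been used in this connection in~\cite{KRG}. We need a version where the entropy is only $O(\log\log N)$, a counterpart of the logarithmic redundancy bounds for memoryless sources (see~\cite{ZYW}). For $SDE$'s we combine Lindeberg's replacement method with the Doss--Sussmann transform. We use the fact that componentwise conditioning commutes with L\'evy areas (see~\cite{FV} for linear approximations and~\cite{PS} for quantizers). It allows us to extend to quantizers the integrability estimate proved for Gaussian rough paths in~\cite{CLL}.

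\medskip
Section~\ref{S2} collects the background and Section~\ref{S3} states the theorems. Optimal quantizers are studied in Section~\ref{S4}, product quantizers in Section~\ref{S5} and $SDE$'s in Section~\ref{S6}. The Appendix deals with the optimal bit allocation.

\bigskip
\noindent{\sc Notations:} $\bullet$ The time interval is $[0,1]$; other horizons follow by scaling. For a path $w$, $|w|$ is its $L^2([0,1])$-norm, $\|w\|_{\sup}$ its sup norm and $w_k=\langle w,e_k\rangle$.

\noindent$\bullet$ $H(\nu|\mu)$ is the relative entropy. The letters $c,C$ denote positive constants which may change from line to line.

\noindent$\bullet$ $C_b^\infty$ stands for bounded smooth maps with bounded derivatives of all orders. Vector fields act as differential operators, and ${\rm ad}_VU=[V,U]=VU-UV$.

\section{Background and preliminary results}\label{S2}

\subsection{Optimal quantization and reverse water-filling}

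Set $\omega_k=\pi(k-\frac12)$, $\lambda_k=\omega_k^{-2}$, $e_k(t)=\sqrt2\sin(\omega_kt)$ and $h_k=\sqrt{\lambda_k}\,e_k$. Both $(e_k)$ and $(\dot h_k)$ are orthonormal bases of $L^2([0,1])$, and
\[
W=\sum_{k\ge1}\xi_kh_k,\qquad (\xi_k)\ \mbox{i.i.d. standard normal.}
\]
A \emph{stationary $N$-quantization} is a Borel function $\hW$ of $W$ taking at most $N$ values and satisfying $\E(W|\hW)=\hW$. A quantization is \emph{optimal} if it minimizes $\E|W-\hW|^2$ among those with at most $N$ values. Optimal quantizations exist and are stationary (see~\cite[Proposition~1]{PA}).

We will often use the following elementary lemma. For a bounded sequence $(a_k)$, consider the condition
\begin{equation}\label{rate}
\sum_{k=1}^n a_k=\ell n+O(\sqrt n).
\end{equation}

\begin{Lemma}\label{Riemann}
Let $\varphi\ge0$ be non-increasing and integrable on $(0,\infty)$, with $\varphi(x)=O(\log\frac1x)$ at $0$. Set $\varphi_k=\varphi(\frac{k-1/2}M)$. As $M\to\infty$:

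\noindent$(a)$ $\sum_k\varphi_k=M\int\varphi+O(\log M)$.

\noindent$(b)$ If $(a_k)$ is bounded with Ces\`aro limit $\ell$, then $\sum_k\varphi_ka_k=\ell M\int\varphi+o(M)$. Under~(\ref{rate}) the remainder is $O(\sqrt M)$.
\end{Lemma}

\noindent{\bf Proof.} Claim $(a)$ follows from monotonicity. If $|\sum_{k\le n}(a_k-\ell)|\le\varepsilon n+K\sqrt n$ for all $n$, two Abel summations give
\[
\Big|\sum_k\varphi_k(a_k-\ell)\Big|\le\varepsilon\sum_k\varphi_k+K\sum_k\frac{\varphi_k}{\sqrt k}\le C(\varepsilon M+K\sqrt M).
\]
This proves both parts of $(b)$.\eop

\medskip
For $N\ge2$, define the water level $\theta=\theta_N$ and the numbers $m=m_N$, $D=D_N$ by
\[
\frac12\sum_k\log^+\frac{\lambda_k}{\theta}=\log N,\qquad \theta=\frac1{(\pi m)^2},\qquad D=\sum_k\lambda_k\wedge\theta .
\]
Thus $D$ is Shannon's distortion-rate function of $W$ at rate $\log N$. By Lemma~\ref{Riemann}$(a)$,
\begin{equation}\label{mN}
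m=\log N+O(\log\log N),\qquad D\sim\frac2{\pi^2m}.
\end{equation}

\begin{Lemma}\label{sup}
Let $M\ge2$ and let $U=\sum_kU_ke_k$ be the difference of two conditional expectations of a Brownian motion. Assume that the $U_k$ are independent and symmetric, and that $\E|U|^2\le K/M$. Then $\E\|U\|_{\sup}\le C_K(\log M/M)^{1/2}$.
\end{Lemma}

\noindent{\bf Proof.} Given $(|U_k|)_k$, each $U(t)$ is a Rademacher sum with variance at most $2|U|^2$. So the expected maximum of $|U(t)|$ on a uniform grid of $\lceil M^2\rceil$ steps is at most $C(\log M\,\E|U|^2)^{1/2}$. By Jensen's inequality, the expected largest oscillation of $U$ on a step is at most twice that of the Brownian motion, which is $O(\sqrt{\log M}/M)$.\eop

\subsection{Product quantization}

Let $q(n)$ be the least squared quadratic error of an $n$-quantization of a standard normal variable. The sequence $q$ is decreasing, $q(1)=1$ and $cn^{-2}\le q(n)\le Cn^{-2}$. The optimal quantizer is unique, hence symmetric (see~\cite{GL}). An \emph{optimal product $N$-quantization} is $\sum_k\widehat\xi_kh_k$, where $\widehat\xi_k$ is the optimal $N_k$-quantization of $\xi_k$ and $(N_k)$ minimizes $\sum_k\lambda_kq(N_k)$ subject to $\prod_kN_k\le N$. By rearrangement, $(N_k)$ is non-increasing.

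Consider the concave function $\psi(u)=\min_{n\ge1}(uq(n)+\log n)$, its right derivative $\psi'$, and
\[
\rho_*(x)=\psi'(x^{-2}),\qquad I_*=\int_0^\infty\frac{\rho_*(x)}{x^2}\,dx .
\]
The next proposition is proved in the Appendix.

\begin{Proposition}\label{alloc}
The function $\rho_*$ is non-decreasing, $0<\rho_*(x)\le\min(1,Cx^2)$, and $\rho_*(x)/x^2$ is the difference of two functions satisfying the assumptions of Lemma~\ref{Riemann}. With $M=\log N/I_*$, every optimal allocation satisfies
\[
\sup_k\lambda_kq(N_k)=O\Big(\frac{\log M}{M^2}\Big),\qquad
\sum_k\lambda_k\Big|q(N_k)-\rho_*\Big(\frac{k-1/2}M\Big)\Big|=O\Big(\frac{\sqrt{\log M}}{M^{3/2}}\Big).
\]
\end{Proposition}

Only a few of these features matter for $SDE$'s.

\begin{Definition}\label{scheme}
Let $\rho:(0,\infty)\to[0,1]$ be non-decreasing with $\rho(x)\le Cx^2$. A \emph{product scheme with profile $\rho$} is a family, indexed by a parameter $M\to\infty$, of finite sums $\sum_k\widehat\xi_kh_k$ with $\widehat\xi_k=\E(\xi_k|\GG_k)$ and $\GG_k\subset\sigma(\xi_k)$, such that $q_k=\E(\xi_k-\widehat\xi_k)^2$ is non-decreasing in $k$ and
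\[
\sup_k\lambda_kq_k=O\Big(\frac{\log M}{M^2}\Big),\qquad
\sum_k\lambda_k\Big|q_k-\rho\Big(\frac{k-1/2}M\Big)\Big|=o\Big(\frac1M\Big).
\]
\end{Definition}

By monotonicity, $q_k\to\rho(x)$ whenever $k/M$ tends to a continuity point $x$ of $\rho$. Optimal product quantizations form a product scheme with profile $\rho_*$. So do the truncations $\sum_{k\le M}\xi_kh_k$, with profile $\mathbf 1_{(1,\infty)}$.

\section{Expansion of the cubature error: main results}\label{S3}

\subsection{Smooth functionals of the Brownian motion}

Let $\FF$ be the class of twice Fr\'echet differentiable functionals on $\mathcal C([0,1],\R)$ for which there is a constant $[F]$ such that, for all $w,w',h$,
\[
|D^2F(w)(h,h)|\le[F]\,|h|^2,\qquad
|(D^2F(w)-D^2F(w'))(h,h)|\le[F]\,\|w-w'\|_{\sup}|h|^2 .
\]
It contains the functionals of~\cite[\S 9.1]{PA}. We write $\mathcal E_N(F)=\E F(W)-\E F(\hW^N)$.

\begin{Theorem}\label{ThOpt}
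Let $\hW^N$, $N\ge3$, be any optimal $N$-quantizations of $W$ and let $F\in\FF$.

\noindent$(a)$ There is a universal constant $C$ such that
\begin{equation}\label{main}
\Big|\mathcal E_N(F)-\frac12\sum_k(\lambda_k\wedge\theta_N)\,a_k(F)\Big|\le C[F]\,\frac{\sqrt{\log\log N}}{(\log N)^{3/2}} .
\end{equation}
The same bound holds with $\frac12\E\,D^2F(\hW^N)(W-\hW^N)^{\otimes2}$ in place of $\mathcal E_N(F)$.

\noindent$(b)$ The sequence $\log N\cdot\mathcal E_N(F)$ converges if and only if $\ell(F)$ exists. Its limit is then $\ell(F)/\pi^2$.

\noindent$(c)$ If $(a_k(F))$ satisfies~(\ref{rate}), then
\[
\mathcal E_N(F)=\frac{\ell(F)}{\pi^2\log N}+O\Big(\frac{\sqrt{\log\log N}}{(\log N)^{3/2}}\Big).
\]

\noindent$(d)$ For large $N$, the supremum of the left hand side of~(\ref{main}) over $[F]\le1$ is at least $c(\log N)^{-3/2}$.
\end{Theorem}

\begin{Theorem}\label{ThProd}
Let $\hW^N$ be optimal product $N$-quantizations, let $F\in\FF$ and set $r_N=(\log N)^{-3/2}\log\log N$. Then
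\[
\mathcal E_N(F)=\frac12\sum_k\lambda_kq(N_k)\,a_k(F)+O(r_N).
\]
If $\ell(F)$ exists, then $\mathcal E_N(F)=\frac{I_*^2\,\ell(F)}{2\pi^2\log N}+o(\frac1{\log N})$. Under~(\ref{rate}) the remainder is $O(r_N)$.
\end{Theorem}

\noindent{\bf Remarks.} $\bullet$ Condition~(\ref{rate}) holds, with $\ell=\int_0^1a(t)dt$, when $\E D^2F(W)$ is the multiplication by a bounded function $a$ plus a Hilbert--Schmidt operator. Indeed $e_k^2=1-\cos(2\omega_kt)$, so $(a_k-\ell)$ is square summable by Bessel's inequality. An example is $F(w)=\Phi(\int_0^1\phi(w(t))dt)$, where $\Phi$ and $\phi$ have bounded derivatives of orders $1$ to $3$. In that case
\[
\ell(F)=\E\Big[\Phi'\Big(\int_0^1\phi(W_t)dt\Big)\int_0^1\phi''(W_t)dt\Big].
\]

\noindent$\bullet$ \emph{Smoothness alone does not imply~(\ref{conj}).} Let $(b_k)$ be the indicator sequence of $\bigcup_j[(2j)!,(2j+1)!)$, let $Q(w)=\frac12\sum_kb_kw_k^2$ and $F=1-e^{-Q}$. All the differentials of $F$ on $L^2$ are bounded, and $a_k(F)=b_k\,\E e^{-Q(W)}+O(\lambda_k)$ has no Ces\`aro limit. By Theorem~\ref{ThProd} and Proposition~\ref{alloc}, the expansion fails for product quantizers too, both for $F$ and for $Q$. Some condition is therefore needed even for quadratic functionals.

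\noindent$\bullet$ Under~(\ref{rate}), if $N'\ge N^{1+\delta}$ for a fixed $\delta>0$, both families satisfy
\[
\frac{\log N'\;\E F(\hW^{N'})-\log N\;\E F(\hW^N)}{\log N'-\log N}=\E F(W)+O(r_N).
\]

\subsection{Multi-dimensional $SDE$'s}

Now let $W=(W^1,\dots,W^d)$, $W^0_t=t$, and let $V_0,\dots,V_d$ be $C_b^\infty$ vector fields on a Euclidean space. Consider
\[
dX_t=\sum_{j=0}^dV_j(X_t)\circ dW^j_t,\qquad X_0=x_0 .
\]
Fix $f\in C_b^\infty$. Set $v(t,x)=\E(f(X_1)|X_t=x)$, $U_{ij}=[V_i,[V_i,V_j]]$ and, for $1\le i,j\le d$,
\begin{align*}
A_i&=2\,\E\,V_i^2f(X_1)+\E\int_0^1\Big(U_{i0}+\frac12\sum_{l=1}^d(V_lU_{il}+U_{il}V_l)\Big)v(t,X_t)\,dt,\\
B_{ij}&=\E\int_0^1[V_i,V_j]^2v(t,X_t)\,dt .
\end{align*}

\begin{Theorem}\label{ThSDE}
Apply a product scheme with profile $\rho$ to each of $W^1,\dots,W^d$, and let $\widehat X$ solve the $ODE$ driven by the resulting path. Then
\[
\E f(X_1)-\E f(\widehat X_1)=\frac{\kappa}{M}+o\Big(\frac1M\Big),
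\]
where
\[
\kappa=\frac1{2\pi^2}\Big(\sum_iA_i\int_0^\infty\frac{\rho(x)}{x^2}dx+\sum_{i<j}B_{ij}\int_0^\infty\frac{\rho(x)(2-\rho(x))}{x^2}dx\Big).
\]
\end{Theorem}

\noindent{\bf Remarks.} $\bullet$ If each component is given its optimal product quantization at level $\lfloor N^{1/d}\rfloor$, the weak error is $(dI_*\kappa+o(1))/\log N$. No ellipticity is required.

\noindent$\bullet$ For the truncation after $M$ terms, both integrals equal $1$. This is the analogue, for this non-adapted approximation, of the expansion of~\cite{TT} for the Euler scheme. For instance, if $f(X_1)$ is the squared L\'evy area of a planar Brownian motion, the formula gives $A_1=A_2=1$, $B_{12}=2$ and $\kappa=2/\pi^2$. This (unbounded) example can be checked by direct computation.

\section{The error of an optimal quantization}\label{S4}

\subsection{Approximation by an independent Gaussian process}

Theorem~\ref{ThOpt} rests on the following description of $W-\hW$.

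\begin{Theorem}\label{Coupling}
Let $\hW$ be a stationary $N$-quantization and set $\Delta=(\E|W-\hW|^2-D)/(2\theta)$.

\noindent$(a)$ One has $\Delta\ge0$. On an extension of the probability space there is a centered Gaussian process $Z$, \emph{independent of $\hW$}, whose coordinates $Z_k$ are independent with variances $\lambda_k\wedge\theta$, such that
\[
\E|W-\hW-Z|^2\le2\theta\Delta,\qquad \E\|W-\hW-Z\|_{\sup}^2\le4D\Delta .
\]

\noindent$(b)$ If $\hW$ is optimal, then $\Delta\le2\log m+C$.
\end{Theorem}

\noindent{\bf Proof of $(a)$.} Let $y^i$ be the values of $\hW$ and $p_i>0$ their probabilities. Let $\mu$ be the Wiener measure and $\nu_i$ the law of $W$ given $\hW=y^i$, so that $H(\nu_i|\mu)=\log(1/p_i)$. By stationarity and Bessel's inequality, $\sum_k(y^i_k)^2/\lambda_k\le1/p_i$. Hence for $y=y^i$ the law $\mu_y$ of $y+Z$ is equivalent to $\mu$, and
\[
\log\frac{d\mu_y}{d\mu}(w)=\sum_{\lambda_k>\theta}\Big(\frac12\log\frac{\lambda_k}\theta-\frac{(w_k-y_k)^2}{2\theta}+\frac{w_k^2}{2\lambda_k}\Big)+\sum_{\lambda_k\le\theta}\frac{2w_ky_k-y_k^2}{2\lambda_k},
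\]
the last series converging in $L^2(\mu)$. Let $d_k=\E(W_k-\hW_k)^2$. Stationarity gives $\E(2W_k\hW_k-\hW_k^2)=\lambda_k-d_k\ge0$. Therefore
\[
\E\log\frac{d\mu_{\hW}}{d\mu}(W)=\log N+\sum_{\lambda_k>\theta}\frac{\theta-d_k}{2\theta}+\sum_{\lambda_k\le\theta}\frac{\lambda_k-d_k}{2\lambda_k}\ge\log N-\Delta .
\]
Since $\sum_ip_i\log(1/p_i)\le\log N$, we get
\[
\sum_ip_i\,H(\nu_i|\mu_{y^i})\le\Delta .
\]

Talagrand's inequality~\cite{TA} states that any probability $\nu$ on $\R^{\mathbb N}$ can be coupled with the standard Gaussian measure $\gamma$ so that the mean squared $\ell^2$-distance is at most $2H(\nu|\gamma)$. We apply it conditionally on each event $\{\hW=y^i\}$, in normalized coordinates. It provides a process $Z$ whose conditional law does not depend on $i$, with
\[
\E\sum_k\frac{(W_k-\hW_k-Z_k)^2}{\lambda_k\wedge\theta}\le2\Delta .
\]
The first bound follows at once. For the second one, use $\|x\|_{\sup}^2\le2(\sum_k|x_k|)^2\le2D\sum_kx_k^2/(\lambda_k\wedge\theta)$.

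\medskip
\noindent{\bf Proof of $(b)$.} We may assume $N$ large. Let $n=m+O(1)$ be the number of $k$ with $\lambda_k>\theta$. For $k\le n$ set $s_k=\lambda_k/\theta$ and $x_k=\sqrt{s_k}\,\xi_k$. It suffices to find $N$ points of $\R^n$ whose mean squared distance to the random vector $x$ is at most $n+4\log m+C$. We take the origin and $N-1$ independent points with centered Gaussian law $\nu$ of covariance ${\rm Diag}(s_k-1)$.

\step\emph{Tilting.} Fix $x$. For $\beta>0$ let $\nu_\beta(dy)=e^{-\beta|x-y|^2}\nu(dy)/\Lambda(\beta)$ be the tilted probability. Under $\nu_\beta$ the $x_k-y_k$ are independent Gaussian variables, with means $x_k/t_k$ and variances $(s_k-1)/t_k$, where $t_k=1+2\beta(s_k-1)$. Let $E(\beta)$ and $\Sigma(\beta)$ be the mean and the variance of $|x-y|^2$, and let $J(\beta)=-\beta E(\beta)-\log\Lambda(\beta)$. Then $E'=-\Sigma$ and $J'=\beta\Sigma$. For $\beta\in[\frac14,1]$,
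\[
cm\le\Sigma(\beta)=\sum_{k\le n}\Big(\frac{2(s_k-1)^2}{t_k^2}+\frac{4(s_k-1)x_k^2}{t_k^3}\Big)\le C\Big(n+\sum_{k\le n}\xi_k^2\Big),
\]
the lower bound coming from the indices $k\le m/2$. At $\beta=\frac12$ one has $t_k=s_k$, so that
\[
\E\,E(\tfrac12)=n,\qquad J(\tfrac12)=\log N+S,\qquad S=\frac12\sum_{k\le n}\Big(1-\frac1{s_k}\Big)(\xi_k^2-1).
\]

Let $G=\{\sum_{k\le n}\xi_k^2\le2n,\ |S|\le m^{3/4}\}$. By Bernstein's inequality, $\P(G^c)\le Ce^{-c\sqrt m}$. On $G$ there is $\beta\in[\frac14,1]$ such that $J(\beta)=\log N-2\log m$, and $|\beta-\frac12|\le C|S+2\log m|/m$. Since $E'=-J'/\beta$,
\begin{equation}\label{tilt}
E(\beta)\le E(\tfrac12)+2(S+2\log m)+\frac Cm(S+2\log m)^2 .
\end{equation}

\step\emph{A small ball estimate.} The function $\Phi(r)=\nu(|x-y|^2\le r)$ is log-concave. Indeed the measure of a ball is a non-decreasing log-concave function of its radius, by Pr\'ekopa's theorem, and $\sqrt r$ is concave. Hence $\beta e^{-\beta r}\Phi(r)/\Lambda(\beta)$ is log-concave too. It is the density of the sum of $|x-y|^2$ under $\nu_\beta$ and of an independent exponential variable of parameter $\beta$. Its mean is $r_0=E(\beta)+1/\beta$, and on $G$ its variance is at most $Cm$.

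A log-concave density on $\R$ with variance $\sigma^2$ is at least $1/(8\sigma)$ at its mean (see~\cite[Lemma~5.5]{LV}). Thus, on $G$,
\[
\Phi(r_0)\ge cm^{-1/2}e^{-J(\beta)}=cm^{3/2}/N .
\]

\step\emph{Conclusion.} On $G$, one of the random points is at squared distance at most $r_0$ from $x$, except with probability $e^{-cm^{3/2}}$. In the remaining cases we use the origin. Since $\E|x|^4\le Cm^4$, these cases contribute $o(1)$. We integrate~(\ref{tilt}) over $G$, using $\E(S\mathbf 1_G)=o(1)$ and $\E S^2\le n$, and obtain the bound $n+4\log m+C$. Some realization of the points achieves it.\eop

\subsection{Proof of Theorem~\ref{ThOpt}}

$(a)$ Write $Y=\hW^N$, $R=W-Y$ and
\[
G(y,z)=F(y+z)-F(y)-DF(y)z=\int_0^1(1-s)D^2F(y+sz)(z,z)\,ds .
\]
By stationarity, $\mathcal E_N(F)=\E\,G(Y,R)$. The bound on $D^2F$ gives $|G(y,z)-G(y,z')|\le[F](|z|+|z'|)|z-z'|$. So, by Theorem~\ref{Coupling},
\[
|\E\,G(Y,R)-\E\,G(Y,Z)|\le C[F]\,m^{-3/2}\sqrt{\log m}.
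\]

Let $Z'$ be a copy of $Z$ independent of $W$. Then $(Y,Z')$ has the law of $(Y,Z)$, and
\[
\Big|G(Y,Z')-\frac12D^2F(W)(Z',Z')\Big|\le[F]\,(\|R\|_{\sup}+\|Z'\|_{\sup})\,|Z'|^2 .
\]
Adding a suitable independent Gaussian process to $Z$ yields a Brownian motion, so Lemma~\ref{sup} applies to $Z$. Since Gaussian moments are equivalent, $\E\|Z\|_{\sup}^2\le C\log m/m$. By Theorem~\ref{Coupling} the same bound holds for $R$. As $\E|Z'|^4\le3D^2$, the right hand side above has expectation at most $C[F]m^{-3/2}\sqrt{\log m}$. Finally,
\[
\E\,D^2F(W)(Z',Z')=\sum_k(\lambda_k\wedge\theta)\,a_k(F).
\]
The argument is unchanged if $G(y,z)$ is replaced by $\frac12D^2F(y)(z,z)$.

\medskip
\noindent$(b)$--$(c)$ One has $\lambda_k\wedge\theta=\theta\varphi(\frac{k-1/2}m)$, where $\varphi(x)=1\wedge x^{-2}$ has integral $2$. Claim $(c)$ and the ``if'' part of $(b)$ follow from $(a)$, Lemma~\ref{Riemann} and~(\ref{mN}).

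For the converse, we add $\frac12[F]\,|w|^2$ to $F$, so that $a_k\ge0$. Then
\[
T(\theta):=\sum_k(\lambda_k\wedge\theta)a_k=\int_0^\theta\alpha(u)\,du,\qquad\alpha(u)=\sum_{\lambda_k>u}a_k ,
\]
and $\alpha$ is monotone. If $\log N\cdot\mathcal E_N(F)$ converges, so does $T(\theta_N)/\sqrt{\theta_N}$. Since $T$ is monotone and $\theta_{N+1}/\theta_N\to1$, the ratio $T(\theta)/\sqrt\theta$ converges as $\theta\to0$. Now $\alpha(u)$ lies between the mean values of $\alpha$ on $[u,(1+\varepsilon)u]$ and on $[(1-\varepsilon)u,u]$, so $\sqrt u\,\alpha(u)$ converges as well. Taking $u=\lambda_{n+1}$ shows that $\ell(F)$ exists.

\medskip
\noindent$(d)$ Let $n=\lceil144\log N\rceil$, let $P$ be the projection on $e_{n+1},\dots,e_{2n}$ and $\varepsilon^2=\E|PW|^2\ge n\lambda_n/9$. Talagrand's inequality gives $\sum_k(y_k^i)^2/\lambda_k\le2\log(1/p_i)$. Hence $\E|PY|^2\le2\lambda_n\log N\le\varepsilon^2/8$.

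Let $\chi:\R_+\to[0,1]$ be smooth, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Set $F(w)=\varepsilon^3\chi(|Pw|^2/\varepsilon^2)$, so that $[F]\le C$. By Chebyshev's inequality, $\P(|PW|^2\le\varepsilon^2/2)\le C/n$. Therefore $|a_k(F)|\le C\varepsilon/n$, and the series in~(\ref{main}) is $O(n^{-5/2})$. By Markov's inequality, $\mathcal E_N(F)\ge\varepsilon^3(\frac12-C/n)\ge cn^{-3/2}$.\eop

\section{The error of a product quantization}\label{S5}

Product quantizations are handled one coordinate at a time.

\begin{Lemma}\label{Lind}
Let $\xi$ be standard normal, $\widehat\xi=\E(\xi|\GG)$ and $q=\E(\xi-\widehat\xi)^2$. If $g\in\mathcal C^2(\R)$ satisfies $|g''(\sigma)-g''(0)|\le\Gamma|\sigma|e^{\sigma^2/20}$ for all $\sigma$, then
\[
\Big|\E g(\xi)-\E g(\widehat\xi)-\frac q2\,g''(0)\Big|\le C\Gamma q^{3/4}.
\]
\end{Lemma}

\noindent{\bf Proof.} Let $\delta=\xi-\widehat\xi$ and $U=|\xi|\vee|\widehat\xi|$. We expand $g$ at $\widehat\xi$. The first order term has mean zero, so the left hand side is at most $\Gamma\,\E(\delta^2Ue^{U^2/20})$. Since $|\delta|\le2U$, H\"older's inequality bounds it by $C\Gamma q^{3/4}(\E\,U^6e^{U^2/5})^{1/4}$. By Jensen's inequality, $\E e^{U^2/4}\le2\E e^{\xi^2/4}<\infty$.\eop

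\medskip
For a product scheme and any fixed $b\ge0$, the remainders add up to
\begin{equation}\label{rem}
\sum_k\lambda_k^{3/2}q_k^{3/4}\log^b(2+k)\le C\sup_k(\lambda_kq_k)^{3/4}=O\big(M^{-3/2}(\log M)^{3/4}\big).
\end{equation}

\noindent{\bf Proof of Theorem~\ref{ThProd}.} Let $w^{(k)}=\sum_{l<k}\widehat\xi_lh_l+\sum_{l>k}\xi_lh_l$ and $g_k(\sigma)=\E F(w^{(k)}+\sigma h_k)$. The Karhunen--Lo\`eve series converges for the sup norm in $L^2(\P)$, and $DF$ has linear growth. Hence
\[
\mathcal E_N(F)=\sum_k\big(\E g_k(\xi_k)-\E g_k(\widehat\xi_k)\big).
\]
Lemma~\ref{Lind} applies with $\Gamma=\sqrt2[F]\lambda_k^{3/2}$. By Lemma~\ref{sup},
\[
|g_k''(0)/\lambda_k-a_k(F)|\le[F]\,\E\|W-w^{(k)}\|_{\sup}\le C[F]\Big(\sqrt{\log M/M}+\sqrt{\lambda_k}\Big).
\]
Together with~(\ref{rem}) and $\sum_k\lambda_kq_k=O(1/M)$, this gives the first claim. The others follow from Proposition~\ref{alloc} and Lemma~\ref{Riemann}$(b)$.\eop

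\section{Weak error expansion for $SDE$'s}\label{S6}

For a piecewise smooth path $w=(w^0,\dots,w^d)$ with $w^0_t=t$, let $F(w)=f(x_1)$, where $dx=\sum_jV_j(x)dw^j$ starts from $x_0$. We denote by $\epsilon_i$ the $i$-th coordinate vector and by $\xi_{jl}$ the Karhunen--Lo\`eve variables of $W^j$. The plan is to bound the derivatives of $F$ in the directions $e_k\epsilon_i$, almost uniformly in $k$, and then to find the limit of the second one.

\subsection{Tools from rough path theory}

We fix $p=\frac52$ and identify a piecewise smooth path $z$ with its lift, made of its increments $z_{s,t}$ and its L\'evy areas $\mathcal A_{s,t}$. We set
\[
[z]_{s,t}=|z_{s,t}|^2+|\mathcal A_{s,t}| .
\]
This quantity is comparable with the squared Carnot--Carath\'eodory norm of the increment of the lift. Let $\omega_z(s,t)$ be the $p$-th power of the $p$-variation on $[s,t]$ for that norm. Let $\NN(z)$ be the least number of intervals in a partition of $[0,1]$ such that $\omega_z\le1$ on each of them. Finally, $\Pi_R$ denotes the linear interpolation on the grid of step $2^{-R}$. We use the following standard results.

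\smallskip
\noindent(R1) (\cite[Chapters 10--11]{FV}) For $C_b^\infty$ vector fields, the flow driven by $z$ and its space derivatives extend continuously to geometric $p$-rough paths. On an interval where $\omega_z\le K$, the derivatives of orders $1$ to $3$ are bounded by a constant depending only on $K$ and the vector fields. By the chain rule, they are bounded by $e^{Cn}$ on a union of $n$ consecutive such intervals.

\smallskip
\noindent(R2) (Kolmogorov criteria, \cite[Theorems 3.1 and 3.3]{FH}) If $\|[z]_{s,t}\|_{L^r}\le K_r|t-s|$ for every $r$, then the $\alpha$-H\"older rough path norms, $\alpha<\frac12$, have moments bounded polynomially in the $K_r$. Such a family is tight in $p$-variation. If the increments and areas of two such paths differ by a quantity tending to $0$ in every $L^r$, uniformly in $s,t$, then by interpolation their $p$-variation distance tends to $0$ in probability.

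\smallskip
\noindent(R3) (\cite[Chapters 13, 15 and 17]{FV}) The interpolations $\Pi_RW$ and the Karhunen--Lo\`eve truncations converge in probability to the Stratonovich lift of $W$. The equations driven by this lift are the Stratonovich $SDE$'s.

\medskip
Fix $i\ge1$ and $k$, and set
\[
y^{j,r}_t=\int_0^te_k(s)^r\,dw^j_s,\qquad y^r=(y^{j,r})_{0\le j\le d,\ j\ne i},\qquad r=1,2,3 .
\]
For a path $y=(y^j)_{j\ne i}$ and $b\in\R$, define two functionals (all the equations start from $x_0$):
\begin{align*}
P_2(w,y,b)&=\partial_\varepsilon^2\big|_{\varepsilon=0}\,f\big(e^{\varepsilon bV_i}x_1^\varepsilon\big),
&dx^\varepsilon&=\sum_jV_j\,dw^j+\varepsilon\sum_{j\ne i}[V_i,V_j]\,dy^j,\\
P_1(w,y)&=\partial_\varepsilon\big|_{\varepsilon=0}\,f(\tilde x_1^\varepsilon),
&d\tilde x^\varepsilon&=\sum_jV_j\,dw^j+\varepsilon\sum_{j\ne i}U_{ij}\,dy^j .
\end{align*}
For fixed $w$, $P_2$ is a quadratic form in $(y,b)$ and $P_1$ is linear in $y$. We regard $\varepsilon$ as an additional state variable, with a cut-off. Then (R1) shows that both are continuous functions of the rough path $(w,y)$.

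\begin{Lemma}\label{Doss}
$(a)$ $D^2F(w)(e_k\epsilon_i,e_k\epsilon_i)=P_2(w,y^1,e_k(1))+P_1(w,y^2)$.

\noindent$(b)$ The bound $C(1+\omega_z(0,1))^3e^{C\NN(w)}$, with $C$ independent of $k$, holds for $|P_1(w,y)|$ and $|P_2(w,y,b)|$, $|b|\le2$, with $z=(w,y)$. It holds for $|D^3F(w)(e_k\epsilon_i)^{\otimes3}|$ with $z=(w,y^1,y^2,y^3)$.
\end{Lemma}

\noindent{\bf Proof.} If $x$ is driven by $w+\varepsilon e_k\epsilon_i$, then $\bar x_t=e^{-\varepsilon e_k(t)V_i}x_t$ solves
\[
d\bar x_t=\sum_j\big((e^{\varepsilon e_k(t)V_i})^*V_j\big)(\bar x_t)\,dw^j_t .
\]
The Taylor series of $(e^{uV_i})^*V_j$ is $\sum_r\frac{u^r}{r!}{\rm ad}^r_{V_i}V_j$. So, up to order $3$ at $\varepsilon=0$, $F(w+\varepsilon e_k\epsilon_i)$ has the same derivatives as $f(e^{\varepsilon e_k(1)V_i}\check x_1)$, where
\[
d\check x=\sum_jV_j(\check x)\,dw^j+\sum_{r=1}^3\frac{\varepsilon^r}{r!}\sum_{j\ne i}{\rm ad}_{V_i}^rV_j(\check x)\,dy^{j,r}.
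\]
This gives $(a)$.

For $(b)$, let $\delta=(1+\omega_z(0,1))^{-2/p}$. Replacing $y^r$ by $\delta^ry^r$ and $e_k(1)$ by $\delta e_k(1)$ multiplies the third derivative by $\delta^3$. The new path $z'$ satisfies $\omega_{z'}\le C(\omega_w+\delta^{p/2}\omega_z)$. This is bounded on every interval where $\omega_w\le1$, so (R1) applies with $n=\NN(w)$. The proof for $P_1$ and $P_2$ is identical.\eop

\subsection{Moment estimates}

We call \emph{admissible} a path with $w^0_t=t$ and
\[
w^j=\sum_{l\le L}\eta_{jl}h_l,\qquad\eta_{jl}=\E(\xi_{jl}|\GG_{jl}),\quad\GG_{jl}\subset\sigma(\xi_{jl}),\qquad1\le j\le d,
\]
such that $c_{jl}=\E\eta_{jl}^2$ is non-increasing in $l$ for every $j\ne i$. The constants below do not depend on the admissible path, nor on $L$, $k$ and $R$.

\begin{Lemma}\label{expo}
For all $a,\delta>0$ there is $C$ such that $\E e^{a\NN(w+\sigma h_k\epsilon_i)}\le Ce^{\delta\sigma^2}$ for every $\sigma\in\R$. Moreover, $\E e^{a\NN(z)}\le C$ for $z=W$, $\Pi_RW$ and $\Pi_Rw$.
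\end{Lemma}

\noindent{\bf Proof.} The functional $\NN$ is not convex, so we first dominate it by a convex one. Let $\mathcal D_n$ be the set of dyadic intervals of length $2^{-n}$. For an integer $n_0$ to be chosen, set
\[
\Psi_n(z)=\Big(2^{-n}\sum_{I\in\mathcal D_n}(2^n[z]_I)^{p/2}\Big)^{2/p},\qquad\Psi=\sup_{n\ge n_0}\Psi_n .
\]
Then $\Psi$ is a convex function of the family of increments and areas.

\step\emph{Domination.} Up to its end points, any subinterval of $I\in\mathcal D_n$ is a union of dyadic intervals, at most two of each length. By the triangle and H\"older inequalities,
\[
\omega_z(I)\le C\sum_{r\ge0}(r+1)^2\sum_{J\in\mathcal D_{n+r},\,J\subset I}[z]_J^{p/2}.
\]
Take the least $n\ge n_0$ with $2^n\ge\Psi(z)$. Since $p>2$, we get $\sum_{I\in\mathcal D_n}\omega_z(I)\le C2^n$. Each $I$ can be cut into at most $1+\omega_z(I)$ intervals where $\omega_z\le1$. Hence
\[
\NN(z)\le C_0\big(2^{n_0}+\Psi(z)\big),
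\]
with $C_0$ independent of $n_0$.

\step\emph{The Brownian case.} The variables $\zeta_I=2^n[W]_I$, $I\in\mathcal D_n$, are independent, and $\E e^{2c\zeta_I}\le C$ for some $c>0$. Let $r=p/2$, $x=2^{n/r}t$ and $\beta=cx^{1-r}$. Then
\[
\E e^{\beta(\zeta_I\wedge x)^r}\le1+\beta\,\E(\zeta_I^re^{c\zeta_I})\le e^{C\beta}.
\]
So, for $t$ larger than a constant,
\[
\P(\Psi_n(W)>t)\le\P(\max_I\zeta_I>x)+e^{-\beta(x^r-C2^n)}\le C2^ne^{-c2^{n/r}t/2}.
\]
Thus $\Psi(W)$ has an exponential moment of any prescribed order, provided $n_0$ is large enough. The Cameron--Martin formula and H\"older's inequality then give $\E e^{aC_0\Psi(W+\sigma h_k\epsilon_i)}\le Ce^{\delta\sigma^2}$, for a suitable $n_0=n_0(a,\delta)$.

\step\emph{Conditioning.} Let $\GG$ be generated by the $\GG_{jl}$, $l\le L$. The area between two different Brownian components is an $L^2$-convergent bilinear form in two independent families $(\xi_{jl})_l$ and $(\xi_{j'l})_l$. The other terms are affine in $W$. Hence the increments and areas of $w+\sigma h_k\epsilon_i$ are the $\GG$-conditional expectations of those of $W+\sigma h_k\epsilon_i$ (compare~\cite{PS}). In the same way, those of $\Pi_RW$ are obtained from those of $W$ by conditioning on the grid values, and those of $\Pi_Rw$ from those of $\Pi_RW$ by conditioning on $\GG$. We conclude by Jensen's inequality for $e^{aC_0\Psi}$.\eop

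\begin{Lemma}\label{moments}
Let $w$ be admissible and $r\ge2$.

\noindent$(a)$ For $z=(w+\sigma h_k\epsilon_i,y^1,y^2,y^3)$, one has $\|[z]_{s,t}\|_{L^r}\le C_r(1+\sigma^2)\log(2+k)\,(t-s)$.

\noindent$(b)$ For $z=(w,y^1)$ or $z=(w,y^2)$, one has $\|[z]_{s,t}\|_{L^r}+\|[\Pi_Rz]_{s,t}\|_{L^r}\le C_r(t-s)$.

\noindent$(c)$ Consider a sequence of admissible paths such that $c_{jl}\to1$ for all fixed $l$ and $j\ne i$, the index $k$ being arbitrary. With $z$ as in $(b)$, the increments and areas of $z$ and $\Pi_Rz$ differ by at most $C_r2^{-R/2}+o(1)$ in $L^r$, uniformly in $s,t$, for each fixed $R$.
\end{Lemma}

\noindent{\bf Proof.} The $\eta_{jl}$ are independent and centered, with uniformly bounded moments. By Whittle's inequality~\cite{WH}, the $L^r$-norm of a centered linear or quadratic form in these variables is at most $C_r$ times the $\ell^2$-norm of its coefficients. With Bessel's inequality, this settles the increments and all the terms involving the time component or the shift, which are Lipschitz and deterministic.

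The other iterated integrals are $\sum_{l,l'}\eta_{jl}\eta_{j'l'}T_{ll'}$, with
\[
T_{ll'}=\iint_{s<a<b<t}g(a)\tilde g(b)\,\dot h_l(a)\dot h_{l'}(b)\,da\,db,\qquad g,\tilde g\in\{1,e_k,e_k^2,e_k^3\}.
\]
By Bessel's inequality $\sum T_{ll'}^2\le C(t-s)^2$, so only the means remain to be bounded. They vanish unless $j=j'$. The case $j=j'=i$ produces no area.

\step\emph{The means.} For $j=j'\ne i$, the mean is $\iint g(a)\tilde g(b)K(a,b)\,da\,db$, where
\[
K=\sum_lc_{jl}\,\dot h_l\otimes\dot h_l=\sum_n(c_{jn}-c_{j,n+1})K_n,
\]
\[
K_n(a,b)=\frac{\sin\pi n(a-b)}{2\sin\frac\pi2(a-b)}+\frac{\sin\pi n(a+b)}{2\sin\frac\pi2(a+b)} .
\]
The weights are non-negative, with sum at most $1$. The classical bounds for the Dirichlet kernel show that $|K(a,b)|\le C/|a-b|$, and that the integrals of $K(\cdot,b)$ over intervals are bounded. We integrate by parts where $|a-b|\le1/k$ and use the pointwise bound elsewhere. This gives $|\int_s^bg(a)K(a,b)da|\le C\log(2+k)$ and proves $(a)$.

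In $(b)$, the only areas with non-zero mean are those between $w^j$ and $\int g\,dw^j$. Their mean is
\begin{equation}\label{meanarea}
\frac12\int_s^tg(b)\Big(\int_s^bK(a,b)\,da-\int_b^tK(a,b)\,da\Big)db=O(t-s).
\end{equation}
For $s<b<t$, the integrals of $K_n(\cdot,b)$ on $[s,b]$ and on $[b,t]$ both tend to $\frac12$ as $n\to\infty$. So, in the setting of $(c)$, the quantity~(\ref{meanarea}) tends to $0$ for fixed $s,t$, uniformly in $k$.

\step\emph{Interpolation.} If $s<t$ are grid points, the areas of $z$ and $\Pi_Rz$ differ by the sum of the areas of $z$ on the cells $I\subset[s,t]$. The kernel of this sum is bounded and supported by the squares $I\times I$. Its centered part therefore has $L^r$-norm at most $C_r(2^{-R}(t-s))^{1/2}$. Its mean is a sum of terms~(\ref{meanarea}), plus $O(2^{-R}(t-s))$ for the time components. This gives $(b)$ and $(c)$ at grid points. The general case follows from Chen's relation, since $\Pi_Rz$ is linear on each cell.\eop

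\subsection{The limit of the second derivative}

Fix a product scheme. Choose $L=L(M)\ge M^2$ so large that $\widehat\xi_{jl}=0$ for $l>L$, and that the truncation $W^{(L)}$ after $L$ terms satisfies
\begin{equation}\label{trunc}
|\E F(W^{(L)})-\E f(X_1)|\le M^{-2}.
\end{equation}
This is possible by (R1) and (R3). Order the pairs $(j,l)$, $1\le j\le d$, $l\le L$, lexicographically. Let $w^{(i,k)}$ be the path with coefficients $\widehat\xi_{jl}$ before $(i,k)$, $0$ at $(i,k)$, and $\xi_{jl}$ after $(i,k)$. It is admissible. Set
\[
a_{ik}=\E\,D^2F(w^{(i,k)})(e_k\epsilon_i,e_k\epsilon_i).
\]

\begin{Proposition}\label{limit}
The $a_{ik}$ are bounded uniformly in $k$ and $M$. If $M\to\infty$ and $k/M$ tends to a continuity point $x>0$ of $\rho$, then
\[
a_{ik}\longrightarrow A_i+(1-\rho(x))\sum_{j<i}B_{ij}+\sum_{j>i}B_{ij}.
\]
\end{Proposition}

\noindent{\bf Proof.} Write $w=w^{(i,k)}$ and $b=e_k(1)=\pm\sqrt2$. Set $\phi_j=1-\rho(x)$ for $1\le j<i$ and $\phi_j=1$ for $j>i$.

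\step\emph{Reduction to a fixed grid.} By Lemmas~\ref{Doss}, \ref{expo} and~\ref{moments}$(b)$ and by (R2), the variables $P_2(w,y^1,b)$ and $P_1(w,y^2)$ are bounded in $L^2$. This proves the first claim. The same bound holds for the interpolated paths, uniformly in $R$, and all these rough paths form a tight family. Moreover $q_l\to0$ for fixed $l$, so Lemma~\ref{moments}$(c)$ applies. Since $P_1$ and $P_2$ are uniformly continuous on compact sets,
\begin{equation}\label{reduc}
\lim_{R\to\infty}\limsup_{M\to\infty}\big|a_{ik}-\E P_2(\Pi_Rw,\Pi_Ry^1,b)-\E P_1(\Pi_Rw,\Pi_Ry^2)\big|=0 .
\end{equation}

\step\emph{The limit in $M$.} Fix $R$. The two functionals in~(\ref{reduc}) are respectively quadratic in $(b,(y_I^{j,1}))$ and linear in $(y^{j,2}_I)$, where $I$ runs over the cells. Their coefficients are continuous functions of the increments of $w$, with at most exponential growth. These increments are uniformly sub-Gaussian and converge in $L^2$ to those of $W$. So the coefficients converge in every $L^r$, and we may replace them by fixed functionals $\Gamma\in L^2(\P)$ of $W$. By density we may also assume that $\Gamma$ depends on finitely many $\xi_{jl}$.

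For $j\ge1$, we have $y^{j,1}_I=\sum_l\eta_{jl}\beta_l(I)$ with $\beta_l(I)=\int_Ie_k\dot h_l$. These coefficients satisfy
\[
|\beta_l(I)|\le\frac C{1+|k-l|},\qquad\sum_l\beta_l(I)\beta_l(I')=\int_{I\cap I'}e_k^2\longrightarrow|I\cap I'| .
\]
The modes on which $\Gamma$ depends thus have a vanishing contribution, and $c_{jl}\to\phi_j$ when $l-k$ stays bounded. Hence
\[
\E(\Gamma y_I^{j,1})\to0,\qquad\E(\Gamma y_I^{j,1}y_{I'}^{j',1})\to\E\Gamma\;\mathbf 1_{\{j=j'\}}\,\phi_j\,|I\cap I'| .
\]
Also $y_I^{0,1}\to0$. Since $e_k^2\to1$ weakly in $L^2([0,1])$, we likewise get $\E(\Gamma y_I^{j,2})\to\E(\Gamma W_I^j)$ for every $j\ne i$.

Let $\widetilde W$ be a Brownian motion independent of $W$, and set $Y^0=0$, $Y^j=\sqrt{\phi_j}\,\widetilde W^j$. We have shown that the two expectations in~(\ref{reduc}) converge to
\[
\E P_2(\Pi_RW,\Pi_RY,\sqrt2)\qquad\mbox{and}\qquad\E P_1\big(\Pi_RW,(\Pi_RW^j)_{j\ne i}\big).
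\]

\step\emph{The limit in $R$.} By (R3) and Lemmas~\ref{Doss} and~\ref{expo}, we may remove $\Pi_R$ as $R\to\infty$. By (R1) and Lemma~\ref{expo}, the derivatives in $\varepsilon$ then commute with the expectation.

Let $\mathcal L$ be the generator of $X$. In $P_2$, the process $x^\varepsilon$ is now a diffusion with generator $\mathcal L+\frac{\varepsilon^2}2\sum_{j\ne i}\phi_j[V_i,V_j]^2$, and the test function is $f+\varepsilon\sqrt2\,V_if+\varepsilon^2V_i^2f+O(\varepsilon^3)$. It\^o's formula for $v(t,x_t^\varepsilon)$ gives
\[
\E P_2=2\,\E V_i^2f(X_1)+\sum_{j\ne i}\phi_jB_{ij}.
\]
In $P_1$, the generator of $\tilde x^\varepsilon$ is $\mathcal L+\varepsilon\big(U_{i0}+\frac12\sum_l(V_lU_{il}+U_{il}V_l)\big)+O(\varepsilon^2)$. In the same way, $\E P_1$ is the integral term of $A_i$.\eop

\bigskip
\noindent{\bf Proof of Theorem~\ref{ThSDE}.} Let $g_{ik}(\sigma)=\E F(w^{(i,k)}+\sigma h_k\epsilon_i)$. Since $w^{(i,k)}$ is independent of $\xi_{ik}$,
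\[
\E F(W^{(L)})-\E f(\widehat X_1)=\sum_{i=1}^d\sum_{k\le L}\big(\E g_{ik}(\xi_{ik})-\E g_{ik}(\widehat\xi_{ik})\big).
\]
One has $g_{ik}''(0)=\lambda_ka_{ik}$. By Lemmas~\ref{Doss}$(b)$, \ref{expo} and~\ref{moments}$(a)$, together with (R2) and the Cauchy--Schwarz inequality,
\[
|g_{ik}'''(\sigma)|\le C\lambda_k^{3/2}\log^C(2+k)\,e^{\sigma^2/20}.
\]
Lemma~\ref{Lind}, (\ref{rem}) and~(\ref{trunc}) show that the weak error is $\frac12\sum_{i,k}\lambda_kq_ka_{ik}+o(1/M)$. The $a_{ik}$ are bounded, so by Definition~\ref{scheme}, with $x_k=\frac{k-1/2}M$,
\[
M\big(\E f(X_1)-\E f(\widehat X_1)\big)=\frac1{2\pi^2}\sum_{i=1}^d\frac1M\sum_{k\le L}\frac{\rho(x_k)}{x_k^2}\,a_{ik}+o(1).
\]
We have $\rho(x)/x^2\le C(1\wedge x^{-2})$, and $\rho$ is continuous almost everywhere. So Proposition~\ref{limit} and dominated convergence apply. As $B_{ij}=B_{ji}$, each pair $i<j$ receives the weight $1+(1-\rho(x))$, and the limit is $\kappa$.\eop

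\section*{Appendix: Optimal bit allocation}

We prove Proposition~\ref{alloc}. Let $n(u)$ be the largest minimizer in the definition of $\psi(u)$. It is non-decreasing, equals $1$ for small $u$, tends to infinity, and $\psi'(u)=q(n(u))$. For $u\ge1$ one has $\psi(u)\le\frac12\log u+C$. Since $\log n\ge\frac12\log(c/q(n))$, it follows that, for all $u>0$ and $n\ge1$,
\begin{equation}\label{excess}
uq(n)+\log n\le\psi(u)+b\quad\Longrightarrow\quad uq(n)\le C(1+b).
\end{equation}
With $b=0$ this gives $\rho_*(x)\le Cx^2$. The announced decomposition is
\[
\rho_*(x)/x^2=\psi(x^{-2})-\log n(x^{-2}).
\]
An integration by parts gives $\int_0^\infty\psi(x^{-2})dx=2I_*$. Hence $\int_0^\infty\log n(x^{-2})dx=I_*$.

Let $u_k=(\pi M)^2\lambda_k$ and $n_k=n(u_k)$. By Lemma~\ref{Riemann}$(a)$, $\sum_k\log n_k=\log N+O(\log M)$. The number of $k$ with $n_k\ge2$ is of order $M$. Resetting the last $O(\log M)$ of these $n_k$ to $1$ makes the allocation feasible, and it increases $\sum_ku_kq(n_k)$ by $O(\log M)$. An optimal allocation therefore satisfies
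\[
\sum_kb_k\le C\log M,\qquad\mbox{where}\quad b_k=u_kq(N_k)+\log N_k-\psi(u_k)\ge0 .
\]
The first estimate now follows from~(\ref{excess}).

For the second one, let $0<\varepsilon\le\frac12$. By the definition and the concavity of $\psi$,
\[
(1\pm\varepsilon)u_kq(N_k)+\log N_k\ge\psi((1\pm\varepsilon)u_k)\ge\psi(u_k)\pm\varepsilon u_k\psi'((1\pm\varepsilon)u_k).
\]
Consequently,
\[
u_k|q(N_k)-\psi'(u_k)|\le\frac{b_k}\varepsilon+u_k\big(\psi'((1-\varepsilon)u_k)-\psi'((1+\varepsilon)u_k)\big).
\]
Lemma~\ref{Riemann}$(a)$, applied at the scale $M\sqrt{1\pm\varepsilon}$, gives
\[
\sum_ku_k\psi'((1\pm\varepsilon)u_k)=MI_*+O(\varepsilon M+\log M).
\]
We sum over $k$, take $\varepsilon=(\log M/M)^{1/2}$ and divide by $(\pi M)^2$.\eop

\end{document}
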